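\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pitem}[1]{\par\smallskip\noindent#1\enspace\ignorespaces}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Periods, fibre integration and residues]
{Periods, fibre integration and residues for singular holomorphic foliations}
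\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baum and Bott proved that the residues of weight at least $q+2$ of a singular holomorphic foliation of codimension $q$ are rigid, and conjectured that they are rational. Corr\^ea and Seade have disproved this, and have shown that the numerical ones are algebraic on projective manifolds. We show that algebraicity fails in general, and we find what replaces it. Up to powers of $2\pi i$, the values of the rigid residues on projective manifolds span exactly the periods of Kontsevich and Zagier. The residues are computed by fibre integration in a family of foliated bundles parametrized by a determinantal hypersurface. The simplest case also yields a transcendental numerical residue on a non-compact complex fivefold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{one}

Residues for singular holomorphic foliations were introduced by Baum and Bott~\cite{BB}. For a foliation of codimension $q$, a compact connected component $Z$ of its singular set and a Chern polynomial $\varphi$ of weight $r>q$, the residue is a class in the complex homology of $Z$. In weight $q+1$ it can vary continuously with the foliation. In weight $r\geq q+2$ Baum and Bott proved that it cannot, and they conjectured that it is then rational whenever $\varphi$ is. For work on this conjecture and related questions see e.g.\ Suwa~\cite{Su}, Sert\"oz~\cite{Se}, Brasselet--Suwa~\cite{BS}, Corr\^ea--Seade~\cite{CS1} and Barbassa~\cite{Ba}.

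Recently Corr\^ea and Seade~\cite{CS2} proved the conjecture for $q=1$ and disproved it for all $q\geq2$. They also proved that on a projective manifold the rigid \emph{numerical} residues are algebraic numbers. This leaves two questions. Is the conjecture true with $\Qb$ in place of $\Q$? If not, which numbers occur? We answer the first in the negative, and we answer the second for projective manifolds, up to powers of $2\pi i$.

To state the results we fix some terminology. Throughout, $M$ is a complex manifold of dimension $n$, and $\varphi\in\Q[c_1,c_2,\ldots]$ is homogeneous of weight $r\leq n$, where $c_j$ has weight $j$.

\begin{definition}\label{def:R}
\pitem{(i)} A \emph{foliation} of codimension $q$ is an involutive coherent subsheaf $\xi\subseteq TM$ such that $TM/\xi$ is torsion free of rank $q$. Its \emph{singular set} $\Sigma$ is the set where $TM/\xi$ is not locally free.

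\pitem{(ii)} Let $Z$ be a compact connected component of $\Sigma$. The residue
\[
\Res_\varphi(\xi,Z)\in H_{2n-2r}(Z,\C)
\]
is called \emph{rigid} if $r\geq q+2$. Its \emph{values} are its pairings with the classes in $H^{2n-2r}(Z,\Q)$. For $r=n$ the residue is a number, and we call it \emph{numerical}.

\pitem{(iii)} $\cR\subseteq\C$ is the $\Q$--vector space spanned by the values of all rigid residues of foliations on projective manifolds.
\end{definition}

Thus $\cR$ is the smallest space of coefficients for which the assertion of Baum and Bott holds on projective manifolds. Let $\cP\subseteq\C$ be the ring of periods of Kontsevich and Zagier~\cite{KZ}, and put $\wh\cP=\cP[1/2\pi i]$. Let $\cP_0\subseteq\cP$ be the $\Q$--span of the \emph{closed periods} $\int_\gamma\omega$. Here $\omega$ is a closed regular differential form on a smooth variety over $\Q$, and $\gamma$ is a cycle in the set of its complex points. For instance $\cP_0$ contains $\Qb$, the powers of $\pi$, and the periods of all curves over $\Q$. Our main result is the following:

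\begin{theorem}\label{thm:main}
\pitem{$(i)$} Every value of a rigid residue on a projective manifold lies in $\wh\cP$.

\pitem{$(ii)$} Every closed period lies in $\cR$.

\pitem{$(iii)$} If $\varpi\in\wh\cP$, then $(2\pi i)^k\varpi\in\cR$ for all sufficiently large $k$. Hence
\[
\bigcup_{k\geq0}(2\pi i)^{-k}\,\cR=\wh\cP .
\]
\end{theorem}

Transcendental values already occur in small dimensions:

\begin{theorem}\label{thm:trans}
Let $q\geq3$. There is a rational polynomial $\varphi$ of weight $q+2$ for which the following holds:

\pitem{$(i)$} Some projective manifold of dimension $q+3$ carries a foliation of codimension $q$ with a singular component $Z$ such that $\Res_\varphi(\xi,Z)\notin H_2(Z,\Qb)$.

\pitem{$(ii)$} Some non-compact complex manifold of dimension $q+2$ carries a foliation by surfaces with a smooth compact singular component $Z$ such that the number $\Res_\varphi(\xi,Z)$ is transcendental.
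\end{theorem}

So the algebraicity theorem of~\cite{CS2} extends neither to homological residues nor to arbitrary complex manifolds.

The method comes from Dupont--Kamber~\cite{DK}. They associate to a family of foliated bundles a characteristic gerbe on the parameter space, by integrating a secondary class over the fibre. Its curvature is the fibre integral of a Chern form, and a count of transverse degrees shows when it is flat. We apply this to a torus bundle over an abelian variety, with connections depending linearly on a parameter $x\in\C^m$. The curvature turns out to be a multiple of
\[
\det B(x)\,dx_1\wedge\cdots\wedge dx_m ,
\]
where $B(x)$ is a symmetric pencil of integral matrices. Along the hypersurface $\det B(x)=0$ the kernel of $B(x)$ supplies an extra leaf direction, and this puts the family in the flat range. The resulting invariant is rigid, but it is the integral of a polynomial form over a chain bounded by that hypersurface. After compactification it appears as a value of residues (Theorem~\ref{thm:formula}).

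For $m=1$ the hypersurface is a finite set and the invariant is an algebraic number. This case is close to~\cite{CS2}, where the first counterexample has abelian surfaces as singular components. The transcendental values come from parameter spaces of positive dimension.

\section{Secondary classes and residues}\label{two}

This section collects what we need about differential characters and residues. Chains are smooth and have rational coefficients, and $\equiv$ denotes equality in $\C/\Q$. We write $p_r$ for the sum of the $r$-th powers of the Chern roots.

Let $\nabla$ be a connection on a complex vector bundle, and let $\varphi(\nabla)$ be the Chern--Weil form. The Cheeger--Simons character $\wh\varphi(\nabla)$ is a homomorphism from $(2r-1)$--cycles to $\C/\Q$ (see \cite{ChS}, \cite{DHZ}, \cite[\S5]{DK}). It is natural under pull-back and satisfies
\begin{align}
\wh\varphi(\nabla)(\partial C)&\equiv\int_C\varphi(\nabla),\label{eq:bd}\\
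\wh\varphi(\nabla_1)(c)-\wh\varphi(\nabla_0)(c)&\equiv\int_cT\varphi(\nabla_0,\nabla_1).\label{eq:var}
\end{align}
Here $T\varphi(\nabla_0,\nabla_1)=r\int_0^1\varphi(\nabla_1-\nabla_0,F_t,\ldots,F_t)\,dt$, the form $F_t$ is the curvature of $(1-t)\nabla_0+t\nabla_1$, and the factor $(i/2\pi)^r$ is included in $\varphi$. By \eqref{eq:bd} the character vanishes if the connection is pulled back from a manifold of real dimension less than $2r-1$.

The same definitions apply to a virtual bundle $\sum(-1)^jV_j$, with a product of general linear groups as structure group. Suppose that
\[
0\to V_k\to\cdots\to V_0\to V\to0
\]
is exact and that all its maps are parallel. Then we have the \emph{Whitney formula}: the virtual bundle and $V$ have the same character. Indeed the connections reduce to the automorphism group of an exact complex, and on this group the two invariant polynomials agree, as do the two rational characteristic classes.

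Now let $\xi$ be a non-singular holomorphic foliation of codimension $q$ on $X$. A \emph{foliated bundle} is a holomorphic vector bundle with a flat holomorphic connection along $\xi$. An example is the normal bundle $\nu=TX/\xi$, with the connection induced by the Lie bracket. A connection is \emph{adapted} if it has type $(1,0)$ and extends the given one. Adapted connections on $\nu$ are called basic in~\cite{BB}.

\begin{lemma}\label{lem:count}
Let $V$ be a foliated bundle on $X$.

\pitem{$(i)$} For $r>q$ the character of an adapted connection defines a class $\wh\varphi(V)\in H^{2r-1}(X,\C/\Q)$. It does not depend on the connection, and it is natural under pull-back by holomorphic submersions.

\pitem{$(ii)$} For $r>q$ the class $\wh p_r(V)$ is the sum of the classes of the successive quotients in any filtration by foliated subbundles.

\pitem{$(iii)$} Rigidity: Suppose instead that $\xi$ is tangent to the fibres of a holomorphic submersion $X\to T$, and has codimension $q$ in each fibre. Let $c_\tau$, $\tau\in[0,1]$, be a smooth homotopy of $(2r-1)$--cycles lying in the fibres over a path in $T$. If $r\geq q+2$, then the fibrewise classes $\wh\varphi(V)$ take the same value on $c_0$ and $c_1$.
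\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by the $(1,0)$--forms that vanish on $\xi$. Then $dJ\subseteq J$ and $J^{q+1}=0$. Locally $V$ has holomorphic frames that are parallel along $\xi$, and a connection is adapted exactly when its matrix in such a frame has entries in $J$. Hence the curvature of an adapted connection lies in $J$, and so does the difference of two adapted connections. Now (i) follows from \eqref{eq:bd} and \eqref{eq:var}.

For (ii), choose the frames compatible with the filtration. A partition of unity gives an adapted connection preserving the filtration, and the Whitney formula applies.

For (iii), take an adapted connection on all of $X$. Its restriction to each fibre is adapted. Over the path, $J$ is locally generated by $q$ one-forms together with $d\tau$. So $\varphi(\nabla)$ vanishes there, and \eqref{eq:bd} gives the claim. This is the counting argument of \cite[\S\S5--6]{DK}.
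\end{proof}

Next let $\xi$ be a foliation on $M$ with compact singular set $\Sigma$. Assume that $TM/\xi$ has a finite resolution by holomorphic vector bundles $V_j$. This is so if $M$ is projective or if $\xi$ is locally free. We recall the construction of the residues from \cite[\S\S5--7]{BB} (see also \cite[\S3]{KLW}).

Choose disjoint open neighbourhoods $U_Z$ of the components $Z$ of $\Sigma$, each retracting by deformation onto $Z$. Choose an adapted connection on $\nu$ over $M\setminus\Sigma$. Finally choose connections $D=(D_j)$ on the $V_j$ that are compatible with it outside a compact subset of $\bigcup U_Z$. For $r>q$ the form $\varphi(D)$ of the virtual bundle is then supported in this compact set, and $\Res_\varphi(\xi,Z)$ is its class in
\[
H^{2r}_c(U_Z,\C)\cong H_{2n-2r}(Z,\C).
\]

A $2r$--chain $C$ with boundary in $M\setminus\Sigma$ defines classes
\[
C_Z\in H_{2r}(M,M\setminus Z;\Q)\cong H^{2n-2r}(Z,\Q).
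\]
By excision, every class in this group is $C_Z$ for a chain $C$ that misses the other components of $\Sigma$.

\begin{proposition}\label{prop:link}
For $r>q$ and $C$ as above we have
\[
\sum_Z\langle\Res_\varphi(\xi,Z),C_Z\rangle\equiv\wh\varphi(\nu)(\partial C).
\]
\end{proposition}

\begin{proof}
Take the $U_Z$ disjoint from $\partial C$. The left hand side is then $\int_C\varphi(D)$, which is $\wh\varphi(D)(\partial C)$ by \eqref{eq:bd}. The connections are compatible near $\partial C$, so the Whitney formula identifies this with $\wh\varphi(\nu)(\partial C)$.
\end{proof}

\section{Families of foliations over abelian varieties}\label{three}

Our foliations are built from the following data.

\begin{definition}\label{def:spec}
A \emph{spectral family} is given by:

\pitem{(i)} Symmetric integral $g\times g$ matrices $B_0,\ldots,B_m$, where $g,m\geq1$ and $g+m$ is even. We put $B(x)=B_0+\sum_{j=1}^mx_jB_j$ for $x\in\C^m$.

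\pitem{(ii)} A smooth connected complex affine variety $S$ of dimension $\ell=m-1$.

\pitem{(iii)} Morphisms $f\colon S\to\C^m$ and $b\colon S\to\C^g\setminus\{0\}$ such that $B(f(s))\,b(s)=0$ for all $s\in S$.
\end{definition}

Let $A=\C^g/\Z[i]^g$. The Hermitian form $z^TB_j\bar z'$ has integral imaginary part on the lattice. By the Appell--Humbert theorem (\cite[Chapter~2]{BL}) it defines a line bundle $L_j$ on $A$. This bundle is the quotient of $\C^g\times\C$ by the maps
\begin{equation}\label{eq:deck}
(z,w_j)\mapsto\Big(z+\tau,\ \chi_j(\tau)\exp\big(\pi z^TB_j\bar\tau+\tfrac\pi2\tau^TB_j\bar\tau\big)\,w_j\Big),\qquad\tau\in\Z[i]^g,
\end{equation}
for suitable constants $\chi_j(\tau)$ of modulus one. The expressions
\[
\|w_j\|^2=|w_j|^2\exp(-\pi z^TB_j\bar z),\qquad
\vartheta_j=\frac1{2\pi i}\Big(\frac{dw_j}{w_j}-\pi\,dz^TB_j\bar z\Big)
\]
are invariant under \eqref{eq:deck}. They define a metric on $L_j$ and a $(1,0)$--form on the complement $L_j^\times$ of the zero section. For a complex matrix $B$ put $\omega_B=\frac i2\sum B_{kl}\,dz_k\wedge d\bar z_l$. Then
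\begin{equation}\label{eq:omega}
d\vartheta_j=-\omega_{B_j},\qquad\int_A\omega_B^g=g!\,\det B .
\end{equation}

Let $\ov L_j$ be the $\PP^1$--bundle obtained by adding a section at infinity to $L_j$. We shall use the spaces
\[
P=L_1^\times\times_A\cdots\times_AL_m^\times,\qquad
W=\ov L_0\times_AP,\qquad
\ov W=\ov L_0\times_A\cdots\times_A\ov L_m .
\]
Choose a smooth projective compactification $\ov S$ of $S$. Then $M=\ov W\times\ov S$ is a projective manifold of dimension $n=g+2m$, and $W\times S$ is open and dense in it.

The vector fields $e_j=w_j\,\partial/\partial w_j$ are holomorphic on $\ov W$. Let $V$ be the line bundle tangent to the fibres of $\ov L_0\to A$, so that $e_0$ is a section of $V$. On the pull-back of $W\times S$ to $\C^g$ we consider the vector fields
\begin{equation}\label{eq:fields}
v_0=\sum_{k=1}^gb_k(s)\frac{\partial}{\partial z_k},\qquad
v_j=e_j-f_j(s)\,e_0,\quad j=1,\ldots,m .
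\end{equation}

\begin{proposition}\label{prop:fol}
\pitem{$(i)$} The fields \eqref{eq:fields} span a non-singular foliation $\xi$ on $W\times S$ of codimension $q=g+m-1$.

\pitem{$(ii)$} It extends to a foliation of $M$ whose singular set is disjoint from $W\times S$.

\pitem{$(iii)$} Over $W\times S$ the normal bundle $\nu$ has a filtration by foliated subbundles, with successive quotients
\[
V,\qquad\C^g/\C\,b(s),\qquad TS .
\]
The section $e_0$ of $V$ is parallel along $\xi$. In the other two quotients, the holomorphic sections pulled back from $S$ are parallel along $\xi$.
\end{proposition}

\begin{proof}
(i) The fields are holomorphic. They commute, since their coefficients depend only on $s$. Their projections to $P$ are everywhere linearly independent. The maps \eqref{eq:deck} preserve $v_1,\ldots,v_m$, and they send $v_0$ to
\[
v_0+\pi\sum_{j=0}^m(b^TB_j\bar\tau)\,e_j=v_0+\pi\sum_{j=1}^m(b^TB_j\bar\tau)\,v_j .
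\]
The equality holds because $b^TB_0=-\sum_{j\geq1}f_j\,b^TB_j$. So the span descends to $W\times S$. Its codimension is $n-(m+1)$.

(ii) The functions $f_j$ and $b_k$ are rational on $\ov S$, so the $v_j$ extend locally to meromorphic vector fields on $M$. The holomorphic fields $u$ with $u\wedge v_0\wedge\cdots\wedge v_m=0$ form a coherent involutive sheaf with torsion free quotient.

(iii) Since $\xi$ projects injectively to $TP$, the bundle $V$ injects into $\nu$. We filter $\nu$ by $V$ and by the image of $TW$, which gives the stated quotients. Each $v_j$ commutes with $e_0$ and with all fields $\sum a_k(s)\,\partial/\partial z_k$. Its bracket with a holomorphic vector field on $S$ is tangent to $W$. This proves the remaining assertions.
\end{proof}

\section{Fibre integration}\label{four}

We keep the notation of section~\ref{three} and put
\[
r=g+m+1=q+2 .
\]
This number is odd and at most $n$. We first work over the full parameter space $\C^m$, and pull back by $f$ afterwards.

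On the part of $W\times\C^m$ where $w_0\neq0,\infty$ we have the $(1,0)$--form
\begin{equation}\label{eq:theta}
\theta=\vartheta_0+\sum_{j=1}^mx_j\vartheta_j
=\frac1{2\pi i}\Big(\frac{dw_0}{w_0}+\sum_{j=1}^mx_j\frac{dw_j}{w_j}-\pi\,dz^TB(x)\bar z\Big).
\end{equation}
By \eqref{eq:omega} the form
\begin{equation}\label{eq:Omega}
\Omega=-d\theta=\omega_{B(x)}-\sum_{j=1}^mdx_j\wedge\vartheta_j
\end{equation}
is pulled back from $P\times\C^m$. Let $\mu$ be a smooth function of $\|w_0\|$ which equals $1$ for $\|w_0\|\leq1$ and $-1$ for $\|w_0\|\geq2$.

\begin{lemma}\label{lem:conn}
The formula $\nabla e_0=2\pi i\,\mu\theta\otimes e_0$ defines a smooth connection on $V$ over $W\times\C^m$. Its first Chern form is
\[
\eta=\mu\,\Omega-d\mu\wedge\theta .
\]
Its pull-back to $W\times S$ under $\mathrm{id}\times f$ is adapted to $\xi$.
\end{lemma}

\begin{proof}
Near $w_0=0$ the bundle $V$ has the frame $e_0/w_0$, in which the connection form is $2\pi i\theta-dw_0/w_0$. Near $w_0=\infty$ it has the frame $w_0e_0$, in which the connection form is $-2\pi i\theta+dw_0/w_0$. Both forms are smooth by \eqref{eq:theta}. The Chern form is $-d(\mu\theta)=\eta$.

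After pull-back, $\theta(v_j)=0$ for $j\geq1$. Also $\theta(v_0)$ is a multiple of $b^TB(f)\bar z=0$. As $e_0$ is holomorphic and parallel along $\xi$, the connection is adapted where $w_0\neq0,\infty$. By continuity it is adapted everywhere.
\end{proof}

Let $P_1\subseteq P$ and $W_1\subseteq W$ be defined by $\|w_1\|=\cdots=\|w_m\|=1$. Thus $P_1$ is a principal $U(1)^m$--bundle over $A$, and $W_1$ is a $\PP^1$--bundle over $P_1$. The latter is a closed orientable manifold of dimension $2g+m+2$. We fix an orientation, and do not keep track of the resulting signs.

\begin{lemma}\label{lem:curv}
Curvature formula: Integration over the fibre of $W_1\times\C^m\to\C^m$ gives
\[
\int_{W_1}\eta^r=\pm\,2\,(g+m)!\,\det B(x)\;dx_1\wedge\cdots\wedge dx_m .
\]
\end{lemma}

\begin{proof}
We have
\[
\eta^r=\mu^r\Omega^r-d(\mu^r)\wedge\theta\wedge\Omega^{r-1}.
\]
We first integrate over the fibres of $\ov L_0$. The first term contributes nothing. On such a fibre $\theta=dw_0/(2\pi iw_0)$, so the integral of $-d(\mu^r)\wedge\theta$ is $1-(-1)^r=2$. The result is $2\,\Omega^{g+m}$.

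Now expand $\Omega^{g+m}$ by \eqref{eq:Omega}. The $(g+1)$-st power of the first summand vanishes, and so does the $(m+1)$-st power of the second. Hence
\[
\Omega^{g+m}=(-1)^m\binom{g+m}{m}\,m!\;\omega_{B(x)}^g\wedge\prod_{j=1}^m(dx_j\wedge\vartheta_j).
\]
Each $\vartheta_j$ has integral $1$ over the corresponding circle. Integration over $P_1$ and \eqref{eq:omega} now give the formula.
\end{proof}

\begin{theorem}\label{thm:formula}
Consider a spectral family and an $\ell$--cycle $\gamma$ in $S$. Let $\lambda$ be a polynomial $\ell$--form on $\C^m$ with rational coefficients such that
\[
d\lambda=\det B(x)\,dx_1\wedge\cdots\wedge dx_m .
\]
Then the following holds:

\pitem{$(i)$} We have
\[
\wh p_r(\nu)(W_1\times\gamma)\equiv\pm\,2\,(g+m)!\int_\gamma f^*\lambda .
\]

\pitem{$(ii)$} There are classes $\kappa_Z\in H^{2n-2r}(Z,\Q)$, one for each singular component $Z$ of $\xi$ in $M$, such that
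\[
\sum_Z\langle\Res_{p_r}(\xi,Z),\kappa_Z\rangle\equiv\pm\,2\,(g+m)!\int_\gamma f^*\lambda .
\]
These residues are rigid.
\end{theorem}

\begin{proof}
(i) The cycle $W_1\times\gamma$ has dimension $2g+2m+1=2r-1$. We apply Lemma~\ref{lem:count}~(ii) to the filtration in Proposition~\ref{prop:fol}. The last two quotients have adapted connections pulled back from $S$. Their classes vanish, because $S$ has real dimension $2m-2<2r-1$. So $\wh p_r(\nu)=\wh p_r(V)$. By Lemma~\ref{lem:conn} the required value is therefore
\[
\wh p_r(\nabla)(W_1\times f_*\gamma),
\]
computed on $W\times\C^m$.

If $\ell\geq1$, then $f_*\gamma=\partial\sigma$ for a chain $\sigma$ in $\C^m$. By \eqref{eq:bd} the value is $\pm\int_{W_1\times\sigma}\eta^r$. Lemma~\ref{lem:curv} and Stokes' theorem give (i).

If $\ell=0$, then $S$ is a point, and we take for $\sigma$ a path from $0$ to $f(S)$. The extra end point does not contribute. Indeed $\lambda(0)$ is rational, and over $x=0$ the connection is pulled back from $\ov L_0$, whose real dimension is $2g+2<2r-1$.

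(ii) In $\ov W$ the manifold $W_1$ bounds the subset where $\|w_1\|\leq1$ and $\|w_j\|=1$ for $j\geq2$. Hence $W_1\times\gamma=\partial C$ for a chain $C$ in $M$. The boundary lies in $W\times S$ and so avoids the singular set. Now apply Proposition~\ref{prop:link} with $\kappa_Z=C_Z$.
\end{proof}

\begin{remarks}
\pitem{1.} The projection $P\times S\to S$ carries a family of foliated line bundles of codimension $g-1$, with Chern form $\Omega$. Up to a factor $\pm2$, the invariant in (i) is the fibre integral of $\wh{c_1^{\,g+m}}$ for this family. It is thus the holomorphic analogue of a characteristic flat $\ell$--gerbe in the sense of \cite[\S6]{DK}. With the factor $A$ omitted, the computation in Lemma~\ref{lem:curv} reduces to the one for flat bundles on tori in \cite[\S7]{DK}.

\pitem{2.} The proof needs no description of the singular set. The $\PP^1$--bundle $\ov L_0$ serves only to make the foliated line bundle visible in the normal bundle.
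\end{remarks}

\section{Periods and determinants}\label{five}

We now show that the integrals in Theorem~\ref{thm:formula} account for all periods, up to powers of $2\pi i$.

Recall that $\cP$ is spanned over $\Q$ by the integrals $\int_\sigma\omega$ of the following kind. The variety $X$ is smooth over $\Q$ of dimension $a$, the divisor $Y\subseteq X$ has normal crossings, $\omega\in\Omega^a(X)$, and $\sigma\in H_a(X(\C),Y(\C);\Q)$. The ring $\cP$ also contains all periods of the relative cohomology of pairs of varieties over $\Qb$. For these facts see \cite{KZ} and \cite[Chapter~11]{HM}.

We shall also use Jouanolou's lemma (\cite{J}, \cite[\S4]{We}). It says that over every smooth variety there is a Zariski locally trivial bundle of affine spaces whose total space is affine.

\begin{lemma}\label{lem:closed}
If $\varpi\in\cP$, then $(2\pi i)^k\varpi\in\cP_0$ for all sufficiently large $k$.
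\end{lemma}

\begin{proof}
Taking products with $\A^1\setminus\{0\}$ shows that $2\pi i\,\cP_0\subseteq\cP_0$. So it suffices to find one $k$ for $\varpi=\int_\sigma\omega$ as above.

Blowing up inside $Y$ changes neither the relative homology nor the integral. We may therefore assume that $Y=Y_1\cup\cdots\cup Y_k$, where the $Y_j$ are smooth and meet transversally. Let $y_j$ be the canonical section of $\cO(Y_j)$. We use the usual conic bundle construction
\[
X'=\{u_1t_1=y_1,\ \ldots,\ u_kt_k=y_k\}\overset{\rho}{\longrightarrow}X,
\qquad u_j\in\cO(Y_j),\quad t_j\in\A^1 .
\]
Near any point of $X$, those $y_j$ that vanish there form part of a coordinate system. Hence $X'$ is smooth. Since $d(u_jt_j)\wedge dt_j/t_j=du_j\wedge dt_j$, the form
\[
\omega'=\rho^*\omega\wedge\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_k}{t_k}
\]
is regular on $X'$. It has top degree and so is closed.

The group $U(1)^k$ acts on $X'(\C)$, the $j$-th circle having weight $1$ on $t_j$ and weight $-1$ on $u_j$. This circle fixes $F_j=\{u_j=t_j=0\}$. Choose Hermitian metrics on the bundles $\cO(Y_j)$. Then $t_j=\|y_j\|^{1/2}$ and $u_j=y_j/t_j$, extended by $u_j=0$ on $Y_j$, define a continuous section of $\rho$. It maps $Y_j$ into $F_j$.

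Consequently $\sigma$ lifts to a class in $H_a(X',\bigcup F_j;\Q)$. Represent this class by a smooth cubical chain $\sigma'$ such that each cube of $\partial\sigma'$ lies in a single $F_j$. Sweeping $\sigma'$ by $U(1)^k$ gives a chain $\gamma$. Its boundary consists of degenerate cubes, so $\gamma$ is a cycle. Integrating first over the group we obtain
\[
\int_\gamma\omega'=\pm(2\pi i)^k\int_{\sigma'}\rho^*\omega=\pm(2\pi i)^k\varpi .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let $S$ be a smooth irreducible affine variety over $\Q$ of dimension $\ell$, and put $m=\ell+1$. Then every $\omega\in\Omega^\ell(S)$ is a finite sum of forms $f^*\lambda$, where $f\colon S\to\A^m$ is a morphism over $\Q$, $\lambda$ is a polynomial $\ell$--form over $\Q$, and
\[
d\lambda=G\,dx_1\wedge\cdots\wedge dx_m\qquad\text{with}\qquad G\circ f=0 .
\]
\end{lemma}

\begin{proof}
Let $s$ be a closed point of $S$. A general linear projection gives a finite morphism $f\colon S\to\A^m$ which is birational onto a reduced hypersurface $\{h=0\}$, and for which $f(s)$ is a smooth point of that hypersurface. Choose a partial derivative $h'=\partial h/\partial x_j$ with $h'(f(s))\neq0$.

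Where $h'\neq0$ the hypersurface is smooth, so there $f$ is an isomorphism onto it. The cokernel of $f^*\colon\Omega^\ell(\A^m)\to\Omega^\ell(S)$ is a finite $\Q[x]$--module, and it vanishes when $h'$ is inverted. Hence there is an $N$ with
\[
(h'\circ f)^N\,\Omega^\ell(S)\subseteq f^*\Omega^\ell(\A^m).
\]
As $s$ varies, the functions $(h'\circ f)^{N+2}$ have no common zero. So finitely many of them generate the unit ideal. It follows that $\omega$ is a finite sum of forms $f^*(h'^2\beta)$ with $\beta$ a polynomial form.

Put $\mathrm{vol}=dx_1\wedge\cdots\wedge dx_m$. Then $d(h'^2\beta)=h'u\,\mathrm{vol}$ for a polynomial $u$. The form
\[
\lambda=h'^2\beta-hu\;\iota_{\partial/\partial x_j}\mathrm{vol}
\]
has the same pull-back under $f$ as $h'^2\beta$. It satisfies $d\lambda=-h\,(\partial u/\partial x_j)\,\mathrm{vol}$, as required.
\end{proof}

The next lemma is a form of the known fact that every polynomial is a symmetric determinant (Valiant~\cite{V}, Helton--McCullough--Vinnikov~\cite{HMV}). We give the proof because we need the kernel vector.

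\begin{lemma}\label{lem:det}
Let $G\in\Q[x_1,\ldots,x_m]$. There are matrices as in Definition~$\ref{def:spec}$~$(i)$, a number $c\in\Q^\times$ and a polynomial map $b\colon\C^m\to\C^g\setminus\{0\}$ such that
\[
\det B(x)=c\,G(x),\qquad\text{and}\qquad B(x)\,b(x)=0\quad\text{whenever }G(x)=0 .
\]
\end{lemma}

\begin{proof}
Write $G=\sum u_\alpha x^\alpha$, where $\alpha$ runs over the multi-indices up to some degree. On vectors indexed by these $\alpha$ define a matrix $U(x)$ by
\[
(Uz)_0=z_0,\qquad(Uz)_\alpha=z_\alpha-x_jz_{\alpha-\epsilon_j}\quad(\alpha\neq0).
\]
Here $j$ is the first index with $\alpha_j>0$, and $\epsilon_j$ is the $j$-th unit multi-index. The matrix $U$ is unipotent and affine linear in $x$. If $e$ is the basis vector of index $0$, then $U^{-1}e=(x^\alpha)_\alpha$. Thus $u^TU^{-1}e=G$. Put
\[
K=\begin{pmatrix}0&U^T\\U&0\end{pmatrix},\qquad
y=\begin{pmatrix}u\\e\end{pmatrix},\qquad
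B=\begin{pmatrix}0&y^T\\y&K\end{pmatrix},\qquad
b=\begin{pmatrix}1\\-K^{-1}y\end{pmatrix}.
\]
Then $\det K=\pm1$ and $y^TK^{-1}y=2G$. So $b$ is polynomial, $\det B=\pm2G$ and $Bb=(-2G,0)^T$. Now multiply $B$ by a common denominator. If the parity of $g+m$ is wrong, add a diagonal entry $1$ to $B$ and an entry $0$ to $b$.
\end{proof}

\section{The values of rigid residues}\label{six}

It remains to bound the residues from above. For this we use rigidity to descend to $\Qb$.

\begin{proposition}\label{prop:upper}
Let $\xi$ be a non-singular algebraic foliation of codimension $q$ on a smooth complex quasi-projective variety $X$, and let $r\geq q+2$. Then for every $(2r-1)$--cycle $c$ the value $\wh\varphi(\nu)(c)$ is represented by an element of $(2\pi i)^{-r}\cP$.
\end{proposition}

\begin{proof}
The pair $(X,\xi)$ is defined over a finitely generated $\Qb$--subalgebra of $\C$. So it is the fibre over a point $t_0\in T(\C)$ of a smooth morphism with a fibrewise foliation, where everything is defined over $\Qb$ and $T$ is smooth. As $c$ has compact support, it can be moved into the fibres over all points near $t_0$. Among these are points of $T(\Qb)$. By Lemma~\ref{lem:count}~(iii) the value does not change, so we may assume that $X$ and $\xi$ are defined over $\Qb$.

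By Jouanolou's lemma and Lemma~\ref{lem:count}~(i) we may further assume that $X$ is affine. Then $\nu$ is the image of an idempotent matrix $e$ of regular functions. Let $I$ be the variety of idempotent matrices of the same size and rank. It is smooth and affine, and it has the homotopy type of a complex Grassmannian. Its tautological bundle carries the algebraic connection $\nabla^u=e\circ d$. Together with affine coordinates on $X$, the map $e$ gives a closed embedding
\[
\iota\colon X\to I'=I\times\A^N .
\]

On $\nu$ we now have the algebraic connection $\nabla_0=\iota^*\nabla^u$. We also have an algebraic adapted connection $\nabla_1$. To obtain it, split $TX\to\nu$, and use the given connection along $\xi$ and $\nabla_0$ along the complement.

Since $I'$ has no rational homology in odd degrees, $\iota_*c=\partial C$ for a chain $C$ in $I'$. By \eqref{eq:bd} and \eqref{eq:var},
\begin{equation}\label{eq:period}
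\wh\varphi(\nu)(c)\equiv\int_C\varphi(\nabla^u)+\int_cT\varphi(\nabla_0,\nabla_1).
\end{equation}
Moreover $dT\varphi(\nabla_0,\nabla_1)=-\iota^*\varphi(\nabla^u)$, because $\varphi(\nabla_1)=0$. After multiplication by $(2\pi i)^r$, the two forms in \eqref{eq:period} are algebraic over $\Qb$. They therefore define a class in the algebraic de Rham cohomology of the pair $(I',X)$. Thus $(2\pi i)^r$ times the right hand side of \eqref{eq:period} is the period of this class over $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) A foliation on a projective manifold is algebraic by GAGA. A value of $\Res_\varphi(\xi,Z)$ is its pairing with $C_Z$ for a chain $C$ missing the other singular components. By Proposition~\ref{prop:link} it is congruent modulo $\Q$ to $\wh\varphi(\nu)(\partial C)$. Now apply Proposition~\ref{prop:upper} to $M\setminus\Sigma$.

(ii) First we note that $\Q\subseteq\cR$. Indeed for a pencil of planes in $\PP^3$ the only singular component is the base line, and its residue for $c_1^3$ is $8$ by the residue theorem of~\cite{BB}.

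Let $\int_\gamma\omega$ be a closed period, where $\omega$ has degree $\ell$. By Jouanolou's lemma we may assume that the variety is affine. If its dimension exceeds $\ell$, then a general hyperplane section over $\Q$ is smooth, and its $\ell$-th homology maps onto that of the variety. This is the Lefschetz theorem for smooth quasi-projective varieties (\cite[Part~II, \S5.1]{GM}). So we may assume that the dimension is $\ell$, and also that the variety is irreducible over $\Q$.

By Lemma~\ref{lem:split} it now suffices to treat $\omega=f^*\lambda$, where $d\lambda=G\,dx_1\wedge\cdots\wedge dx_m$ and $G\circ f=0$. We may assume that $\gamma$ lies in one connected component $S$ of the set of complex points. Choose $B$, $c$ and $b$ for $G$ by Lemma~\ref{lem:det}. Then $B$, $S$, $f$ and $b\circ f$ form a spectral family. Theorem~\ref{thm:formula}~(ii), applied to $c\lambda$, shows that $\int_\gamma f^*\lambda\in\cR+\Q=\cR$.

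(iii) This follows from (i), (ii) and Lemma~\ref{lem:closed}.
\end{proof}

\section{Examples}\label{seven}

The following three examples prove Theorem~\ref{thm:trans}.

\begin{example}\label{ex:conic}
\emph{The circle.} Let $g=m=2$ and
\[
B(x)=\begin{pmatrix}1+x_1&x_2\\x_2&1-x_1\end{pmatrix},\qquad
\det B(x)=1-x_1^2-x_2^2 .
\]
Take $S=\C\setminus\{0\}$, and define $f$ and $b$ by
\[
f_1+if_2=s,\qquad f_1-if_2=s^{-1},\qquad b(s)=\big(i(s-1),\,s+1\big)^T .
\]
We have
\[
1+f_1=\frac{(s+1)^2}{2s},\qquad1-f_1=-\frac{(s-1)^2}{2s},\qquad f_2=\frac{s^2-1}{2is},
\]
and so $B(f)b=0$. This spectral family gives a foliation of codimension $3$ on the projective sixfold $\ov W\times\PP^1$, and $r=5$.

Let $\gamma$ be the circle $|s|=1$. Its image under $f$ bounds the real unit disc, and the integral of $1-x_1^2-x_2^2$ over this disc is $\pi/2$. Theorem~\ref{thm:formula} gives
\begin{equation}\label{eq:24pi}
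\sum_Z\langle\Res_{p_5}(\xi,Z),\kappa_Z\rangle\equiv\wh p_5(\nu)(W_1\times\gamma)\equiv\pm24\pi .
\end{equation}
Since $\pi$ is transcendental, at least one of the residues does not lie in $H_2(Z,\Qb)$. This proves Theorem~\ref{thm:trans}~(i) for $q=3$.
\end{example}

\begin{example}\label{ex:num}
\emph{A numerical residue.} We keep the data of Example~\ref{ex:conic}, and divide by a flow along the leaves. The vector fields
\begin{align*}
u&=v_1+iv_2=e_1+ie_2-s\,e_0,\\
u'&=s(v_1-iv_2)=s(e_1-ie_2)-e_0
\end{align*}
are holomorphic on $W\times\C$, including the fibre $s=0$. The same is true of the locally defined field $v_0$. The field $u$ generates the holomorphic action
\[
t\cdot(w_0,w_1,w_2,s)=(e^{-st}w_0,\ e^tw_1,\ e^{it}w_2,\ s),\qquad t\in\C .
\]
This action translates $(\log\|w_1\|,\log\|w_2\|)$ by $(\operatorname{Re}t,-\operatorname{Im}t)$. It is therefore free and proper, with $W_1\times\C$ as a global slice. The quotient $M'$ is a complex fivefold diffeomorphic to $W_1\times\C$.

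The fields $u'$ and $v_0$ commute with $u$, so they descend locally to $M'$. There they are linearly independent except on
\[
Z_0=\{s=0,\ w_0=0\}\qquad\text{and}\qquad Z_\infty=\{s=0,\ w_0=\infty\}.
\]
These are compact threefolds, namely principal elliptic bundles over $A$. As they have codimension two, the locally free sheaves generated by $u'$ and $v_0$ are saturated. These sheaves agree for $s\neq0$ by Proposition~\ref{prop:fol}, and hence everywhere. We obtain a locally free foliation $\xi'$ of $M'$ by surfaces, with singular set $Z_0\cup Z_\infty$.

Over $s\neq0$ the quotient map is a holomorphic submersion which pulls $\xi'$ back to $\xi$. The cycle $W_1\times\gamma$ bounds the region $|s|\leq1$ of $M'$. This region is compact and contains $Z_0$ and $Z_\infty$ in its interior. By Lemma~\ref{lem:count}~(i), Proposition~\ref{prop:link} and \eqref{eq:24pi} we get
\[
\Res_{p_5}(\xi',Z_0)+\Res_{p_5}(\xi',Z_\infty)\equiv\pm24\pi .
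\]
So one of these two numbers is transcendental. This proves Theorem~\ref{thm:trans}~(ii) for $q=3$.
\end{example}

\begin{example}\label{ex:higher}
\emph{Higher codimension.} Multiply either of the preceding manifolds by $(\PP^1)^j$, and keep the same leaves. The codimension becomes $q=3+j$, and the singular components become $Z\times(\PP^1)^j$. We take $\varphi=c_1^jp_5$, which has weight $q+2$.

To compute the residues, add the tangent bundle of $(\PP^1)^j$, with its product Chern connection, to $V_0$ and to $\nu$. The resulting connections $\widetilde D$ are again of the kind required in section~\ref{two}. The form $p_5(D)$ is unchanged, and $c_1(D)$ is increased by the Chern forms of the $j$ factors. Hence for a $10$--chain $C$ we have
\[
\int_{C\times(\PP^1)^j}\varphi(\widetilde D)=2^jj!\int_Cp_5(D).
\]
So the transcendental values persist, and Theorem~\ref{thm:trans} follows for all $q\geq3$.
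\end{example}

\begin{remarks}
\pitem{1.} In codimension one all rigid residues are rational by~\cite{CS2}. Our construction gives transcendental values only from codimension three on. We do not know whether the rigid residues in codimension two are always algebraic.

\pitem{2.} We have shown that $\cP_0\subseteq\cR\subseteq\wh\cP$, which determines $\cR$ once $2\pi i$ is inverted. We do not determine $\cR$ itself. For instance, we do not know whether it contains $\log2$ or $1/\pi$.
\end{remarks}

\end{document}
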